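# Condorcet Dimension Beyond Pareto Optimality: Assignments, Ties, and General Elections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kavitha, Matuschke, and Schmidt-Kraepelin proved that Pareto-optimal pairs of matroid-constrained matchings are popular. Hence these matchings have weak Condorcet dimension 2 under weak rankings. Their implication fails for perfect matchings, and they asked what holds there and in general elections with ties.

We show that the bound 2 survives. It holds for perfect matchings, for weighted voters on both sides of a bipartite graph, and for maximum-cardinality matchings under a strongly base orderable matroid. For every $k$, we determine the best ratio of votes that $k$ matchings can guarantee. For general elections, we show that ties do not increase the worst-case weak Condorcet dimension, so five alternatives always suffice. We also construct an election with strict rankings in which three alternatives do not suffice, refuting the conjecture that they always do. Finally, for matchings with $n$ agents and partial-order preferences, the worst-case weak Condorcet dimension is exactly the integer nearest to $\sqrt n$.

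## 1 Introduction

We study how many alternatives must be selected so that no single competitor wins a vote against the selection. Each voter compares the competitor with their favorite selected alternative and abstains when indifferent. A set that never loses such a vote is *popular*, and the least size of a popular set is the *weak Condorcet dimension*.

Kavitha, Matuschke, and Schmidt-Kraepelin [KMS26] considered matchings of agents to objects in which the matched objects must be independent in a matroid. Their main theorem states that every Pareto-optimal set of at least two such matchings is popular. The proof unmatches agents, and this freedom is essential: they exhibit a Pareto-optimal pair of perfect matchings that is not popular. They leave open the dimension when the matched objects must form a basis, and the dimension of general elections with weak rankings.

### 1.1 Our Contribution

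Our main theorem on matchings (Theorem 4.1) replaces Pareto optimality by a price equilibrium. If each voter ranks their partners in at most $d$ indifference classes, it gives $k$ matchings such that, for every competitor,

$$\text{votes for the competitor}\ \le\ \Big(\frac1k+\dots+\frac1{k^d}\Big)\cdot\text{votes for the set}.$$

The factor is optimal for all $k$ and $d$, and it is below 1 already for $k=2$.

For arbitrary elections, we reduce weak rankings to strict rankings without loss (Theorem 3.1). We then raise the lower bound for strict rankings from 3 to 4 (Theorem 5.1). Lastly, we close the $\sqrt2$ gap that [KMS26] leave for partial orders (Theorem 6.1).

| Setting | Previously | This paper |
|---|---|---|
| Assignments (perfect matchings) | no constant bound | $2$ |
| Bases of a strongly base orderable matroid | no constant bound | $2$ |
| Bases of any matroid | no constant bound | at most $5$ |
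| Two-sided bipartite matchings, ties or weights | $2$ or $3$ | $2$ |
| All elections, weak rankings | no constant bound | $4$ or $5$ |
| All elections, strict rankings | $3$, $4$ or $5$ | $4$ or $5$ |
| One-sided matchings, partial orders | about $\sqrt n$ to $\sqrt{2n}$ | integer nearest to $\sqrt n$ |

*Table 1. Worst-case weak Condorcet dimension. The first four rows allow weak rankings.*

### 1.2 Related Work

Elkind, Lang, and Saffidine [ELS15] introduced Condorcet-winning sets and proved the lower bound 3. For strict rankings, Charikar et al. [CLR+25] proved the upper bound 6, which Song, Nguyen, and Lin [SNL26] lowered to 5. It was conjectured that three alternatives suffice [LVS24, CLR+25]. A construction of Zbarsky in [CLR+25] lets competitors beat every $k$-set with a vote share approaching $2/(k+1)$, which stays below one half for $k=3$. Colinot and Newman [CN26] restate the conjecture in terms of fractional coverings of digraphs by acyclic sets. The marked nodes of Section 5 play the role of such sets.

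**Popular structures.** Popular assignments and the maximum-cardinality matroid model were studied in [KKM+22] and [KMSY24]. Connor et al. [CLN+25] obtained dimension 2 for weighted one-sided matchings without matroids. For two-sided matchings with ties or weights, they proved the bound 3 and left open whether 2 suffices.

**Techniques.** Combining personalized threshold prices with Kakutani's theorem is the approach of [SNL26]; see also [CRW26]. We use geometric prices, and we replace independent sampling by a rounding that respects preference prefixes, an idea familiar from Budish et al. [BCKM13]. Section 6 refines the algorithm of [KMS26].

## 2 Preliminaries

### 2.1 Combinatorial Elections

An *election* has a finite set $\mathcal X$ of alternatives and a finite set $V$ of voters with weights $w_v>0$. Outside Section 6, preferences are weak rankings, given by *levels* $\ell_v:\mathcal X\to\{0,\dots,d\}$, where higher is better. For nonempty $\mathcal Y\subseteq\mathcal X$, put $\ell_v(\mathcal Y)=\max_{Y\in\mathcal Y}\ell_v(Y)$.

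A *matching election* consists of a bipartite graph $(A\cup O,E)$, a matroid $\mathcal I$ on $O$ with rank function $r$, and a vector $c\in\mathbb R^E$. A matching is *$\mathcal I$-constrained* if its objects are independent. The alternatives are the $\mathcal I$-constrained matchings that maximize $c$. The voters form any set $V\subseteq A\cup O$. Each gives its incident edges levels in $\{1,\dots,d\}$, and being unmatched has level 0.

The model of [KMS26] has $c=0$, $V=A$, and unit weights. Taking $c=\mathbf 1$ gives maximum-cardinality matchings, which include assignments and the model in which the matched objects form a basis.

A matroid is *strongly base orderable* if any two bases admit a bijection $f:B\to B'$ such that $(B\setminus S)\cup f(S)$ is a basis for every $S\subseteq B$. This class contains all gammoids, and thus all free, partition, laminar, and transversal matroids. It is closed under deletion and under adding parallel elements.

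We use three standard facts [Sch03, Chapters 41–42].

* **(F1)** The incidence matrix of the union of two laminar families is totally unimodular.
* **(F2)** (Edmonds) The ground set of a matroid splits into $k$ independent sets if every subset has size at most $k$ times its rank.
* **(F3)** [DM76] If a set splits into $k$ independent sets in each of two strongly base orderable matroids, then it splits into $k$ common independent sets.

### 2.2 Solution Concepts

Following [KMS26], when a set $\mathcal Y$ meets a competitor $Z$, a voter is *red* if they prefer $Z$ to every member of $\mathcal Y$, *blue* if they prefer some member to $Z$, and *grey* otherwise. Let $\varphi(Z,\mathcal Y)$ and $\varphi(\mathcal Y,Z)$ be the red and blue weight, respectively. We call $\mathcal Y$ *$\lambda$-popular* if

$$\varphi(Z,\mathcal Y)\le\lambda\,\varphi(\mathcal Y,Z)\qquad\text{for all }Z\in\mathcal X.$$

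It is *popular* if it is 1-popular, and *Condorcet-winning* if $\varphi(Z,\mathcal Y)<\varphi(\mathcal Y,Z)$ for all $Z$. A *top-choice* alternative maximizes every $\ell_v$.

**Lemma 2.1.** *Let $\lambda<1$ and $k\ge2$. If there is a $\lambda$-popular set of size at most $k$, then there is a Condorcet-winning set of size at most $k$ or a top-choice alternative.*

*Proof.* Among the $\lambda$-popular sets of size at most $k$, let $\mathcal Y$ maximize $\sum_v\ell_v(\mathcal Y)$. If $\mathcal Y$ is not Condorcet-winning, some $Z$ satisfies $\varphi(\mathcal Y,Z)\le\varphi(Z,\mathcal Y)\le\lambda\varphi(\mathcal Y,Z)$. Then all voters are grey, so $\ell_v(Z)=\ell_v(\mathcal Y)$ for all $v$. If a voter preferred some $Z'$ to $Z$, then $\{Z,Z'\}$ would be $\lambda$-popular with a larger sum. Hence $Z$ is top-choice. ∎

## 3 Warm-Up: From Strict Rankings to Weak Rankings

In an unweighted election with strict rankings, a set is *$\alpha$-undominated* if no competitor makes more than an $\alpha$ fraction of the voters red. With ties, we need this bound relative to the voters who do not abstain, so breaking ties arbitrarily is not enough. A lexicographic product achieves it.

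**Theorem 3.1.** *Let $0<\alpha<1$. Suppose every unweighted election with strict rankings has an $\alpha$-undominated set of size at most $k$. Then every weighted election with weak rankings has an $\frac{\alpha}{1-\alpha}$-popular set of size at most $k$.*

*Proof.* Consider a counterexample. It is certified by finitely many strict inequalities, so we may make the weights rational and then, by cloning voters, equal.

Every set $\mathcal Y$ of size at most $k$ has a competitor $Z(\mathcal Y)$ whose red and grey fractions satisfy $\rho(\mathcal Y)>\alpha(1-\gamma(\mathcal Y))$. In particular, $\gamma(\mathcal Y)<1$. By finiteness, there are $\alpha'>\alpha$ and $\gamma_0<1$ with $\rho(\mathcal Y)\ge\alpha'(1-\gamma(\mathcal Y))$ and $\gamma(\mathcal Y)\le\gamma_0$ for all such $\mathcal Y$. Choose $s$ with $\alpha'(1-\gamma_0^s)>\alpha$.

Form an election with alternatives $\mathcal X^s$ and voters $V^s$. Voter $(v_1,\dots,v_s)$ ranks $(X_1,\dots,X_s)$ lexicographically by $(\ell_{v_1}(X_1),\dots,\ell_{v_s}(X_s))$ and breaks the remaining ties arbitrarily.

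Given at most $k$ alternatives, let $\mathcal Y_i$ be the set of their $i$-th coordinates. Consider the competitor $(Z(\mathcal Y_1),\dots,Z(\mathcal Y_s))$. A voter is red whenever, for some $i$, the voters $v_1,\dots,v_{i-1}$ are grey in their coordinates and $v_i$ is red. The red fraction is therefore at least

$$\sum_{i=1}^s\rho(\mathcal Y_i)\prod_{j<i}\gamma(\mathcal Y_j)\ \ge\ \alpha'\Big(1-\prod_{i=1}^s\gamma(\mathcal Y_i)\Big)\ >\ \alpha .$$

This contradicts the hypothesis. ∎

Taking $\alpha=1/2$ shows that the worst-case weak Condorcet dimension is the same for weak and strict rankings. By [SNL26, Theorem 1], the hypothesis holds with $\alpha=\beta+(1-\beta)^k$ for every $\beta\in[0,1]$. For $k=5$ and $\beta=1/3$, this is $113/243<1/2$. Together with Lemma 2.1, we obtain the following.

**Corollary 3.2.** *Every weighted election with weak rankings has a popular set of size at most 5. Unless a top-choice alternative exists, it has a Condorcet-winning set of size at most 5.*

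## 4 Prices and the Condorcet Dimension for Constrained Matchings

Let $\lambda_{k,d}=\sum_{i=1}^d k^{-i}$.

**Theorem 4.1.** *Consider a matching election in which*

* *(a) $\mathcal I$ is strongly base orderable, or*
* *(b) $\mathcal I$ is arbitrary, $c=0$, and $V\subseteq A$.*

*For every $k\ge1$, there is a $\lambda_{k,d}$-popular set of at most $k$ alternatives. The factor cannot be lowered for any $k$ and $d$, even for unweighted one-sided matchings without constraints.*

Since $\lambda_{2,d}=1-2^{-d}$, Lemma 2.1 applies.

**Corollary 4.2.** *Under (a) or (b), there is a popular set of size at most 2. Unless a top-choice alternative exists, there is a Condorcet-winning set of size at most 2.*

One alternative is not enough: three agents with the same strict ranking of three objects have no popular assignment. For the two-sided case, see [CLN+25].

The theorem follows from two lemmas. For a distribution $y$ on $\mathcal X$, write $y_{v,j}=\Pr_{X\sim y}[\ell_v(X)\ge j]$. Call an election *$k$-coverable* if for every $y$ there is a random nonempty set $\mathcal Y$ of at most $k$ alternatives with

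$$\Pr[\ell_v(\mathcal Y)\ge j]\ \ge\ \min\{1,\,k\,y_{v,j}\}\qquad\text{for all }v,j.\tag{1}$$

**Lemma 4.3.** *Every $k$-coverable election has a $\lambda_{k,d}$-popular set of size at most $k$.*

**Lemma 4.4.** *Under (a) or (b), a matching election is $k$-coverable for every $k$.*

*Proof of Theorem 4.1 using the lemmas.* Only tightness remains. For $j=1,\dots,d$, create $k^{j-1}$ objects that have level $j$ for everyone. Take $1+k+\dots+k^d$ agents, each adjacent to all objects.

Given at most $k$ matchings, sort the agents by decreasing best level. Cut this list into groups $G_d,\dots,G_0$ with $|G_j|=k^j$. At most $k^d+\dots+k^{j+1}$ agents reach a level above $j$, so the members of $G_j$ have level at most $j$. The competitor matches $G_j$ to the objects of level $j+1$, for each $j<d$. At least $\sum_{j<d}k^j=\lambda_{k,d}k^d$ agents are red, and at most $k^d$ are blue. ∎

### 4.1 Proof of Lemma 4.3

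Put $g(i)=0$ for $i\le0$ and $g(i+1)=1+g(i)/k$ for $i\ge0$. Then $g$ is nondecreasing and $\lambda:=\lambda_{k,d}=g(d)/k$. For levels $s,t,z\in\{0,\dots,d\}$ with $s\ge t$, we have

$$\mathbf 1[z>s]-\lambda\,\mathbf 1[z<s]\ \le\ g(z-t)-g(s-t)/k.\tag{2}$$

For $z>s$, this follows from the recursion. For $z=s$, the right side is nonnegative. For $z<s$, it is at least $-g(d)/k$.

Each voter $v$ now chooses a distribution $\theta_v$ over thresholds $t\in\{0,\dots,d\}$. These define the *price* of an alternative, or of a set of alternatives:

$$p_\theta(\cdot)=\sum_v w_v\sum_t\theta_{v,t}\,g(\ell_v(\cdot)-t).$$

Call $t$ *balanced* for $v$ and $y$ if $y_{v,t}\ge1/k\ge y_{v,t+1}$. The largest $t$ with $y_{v,t}\ge 1/k$ is balanced.

Map $(y,\theta)$ to the set of pairs $(y',\theta')$ such that $y'$ is supported on alternatives of maximum price $p_\theta$, and each $\theta'_v$ is supported on thresholds balanced for $v$ and $y$. The values of this map are nonempty and convex. Its graph is closed, since both support conditions are given by weak inequalities between continuous functions. Kakutani's theorem yields a fixed point $(y,\theta)$. Put

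$$p^*=\max_{X\in\mathcal X}p_\theta(X)=\mathbb E_{X\sim y}\,p_\theta(X).$$

Take a random set $\mathcal Y$ satisfying (1), and suppose $\theta_{v,t}>0$. Since $t$ is balanced, $\ell_v(\mathcal Y)\ge t$ almost surely, and $\Pr[\ell_v(\mathcal Y)\ge j]\ge k\,y_{v,j}$ for all $j>t$. Multiplying by $g(j-t)-g(j-t-1)\ge0$ and summing over $j>t$ gives

$$\mathbb E\,g(\ell_v(\mathcal Y)-t)\ \ge\ k\,\mathbb E_{X\sim y}\,g(\ell_v(X)-t).$$

Hence $\mathbb E\,p_\theta(\mathcal Y)\ge kp^*$. Fix an outcome $\mathcal Y$ of positive probability with $p_\theta(\mathcal Y)\ge kp^*$.

For a competitor $Z$, apply (2) with $s=\ell_v(\mathcal Y)$ and $z=\ell_v(Z)$. Summing with weights $w_v\theta_{v,t}$ gives

$$\varphi(Z,\mathcal Y)-\lambda\varphi(\mathcal Y,Z)\ \le\ p_\theta(Z)-p_\theta(\mathcal Y)/k\ \le\ 0.\qquad∎$$

### 4.2 Proof of Lemma 4.4

Let $\delta(\cdot)$ denote the set of incident edges. For $j\ge1$, let $U_{v,j}$ consist of the edges at $v$ of level at least $j$. Given $y$, let $\bar x$ be $k$ times the expected incidence vector of a matching drawn from $y$. Then $\bar x(U_{v,j})=k\,y_{v,j}$, and $\bar x$ lies in the polytope of all $x\ge0$ with

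$$x(\delta(a))\le k\quad(a\in A),\qquad x(\delta(Q))\le k\,r(Q)\quad(Q\subseteq O),$$

$$\lfloor k\,y_{v,j}\rfloor\le x(U_{v,j})\le\lceil k\,y_{v,j}\rceil\quad(v\in V,\ j\ge1).$$

This polytope is integral. At a vertex, submodularity shows that the tight sets $Q$ are closed under union and intersection, so their constraints are spanned by those of a chain. The sets $\delta(Q)$ of this chain and the sets $U_{v,j}$ with $v\in O$ form a laminar family. The sets $\delta(a)$, the sets $U_{v,j}$ with $v\in A$, and the singletons form another. By (F1), the vertex is integral.

Thus $\bar x$ is the mean of a random integer point $x$ of the polytope. The rounding constraints give

$$\Pr[x(U_{v,j})\ge1]=\min\{1,k\,y_{v,j}\}.$$

It remains to find $k$ alternatives that together contain a best edge of each voter from the support of $x$.

Take $x_e$ copies of each edge $e$. Consider the matroid in which a set of copies is independent if its objects are distinct and form a member of $\mathcal I$. By the rank constraints and (F2), the copies split into $k$ independent sets.

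In case (b), delete from these sets all copies except one best copy for each voter who has any. What remains are $k$ $\mathcal I$-constrained matchings, as required.

In case (a), this matroid is strongly base orderable. So is the partition matroid allowing one copy per agent, in which the copies also split into $k$ independent sets. By (F3), $x$ is a sum of $k$ $\mathcal I$-constrained matchings. Each has $c$-value at most the optimum $c^*$, and their expected total value is $c^\top\bar x=kc^*$. So almost surely all of them are optimal, and hence alternatives. ∎

## 5 A Lower Bound on the Condorcet Dimension for General Elections

**Theorem 5.1.** *There is an unweighted election with strict rankings in which, for every set of at most three alternatives, more than $50.5\%$ of the voters prefer one and the same competitor to all its members. In particular, its weak Condorcet dimension is at least 4.*

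The alternatives will be ternary trees, and the competitor to three trees is obtained by joining them under a new root. Each voter marks nodes so that marked paths are short, and ranks a tree by the longest marked path from its root. The competitor then wins every voter who marks its root. The difficulty is to mark the root with probability above one half, however its subtrees are correlated.

### 5.1 The Election

Let $m,K,R$ be positive integers, chosen later in this order. Put $C=3^{K+1}$, $D=5mK$, and $H=D+K+R+1$. All paths below lead away from the root.

**Alternatives.** An alternative is a complete ordered ternary tree of depth $H$, with nodes colored from $\{1,\dots,C\}$, such that no node shares its color with a descendant within distance $K$. A node has fewer than $C$ such descendants, so these colorings can be built from the leaves upward.

Given alternatives $X_1,X_2,X_3$, attach them to a new root, give the root an admissible color, and delete the last level. This produces an alternative $Z(X_1,X_2,X_3)$.

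**Voters.** The *$h$-view* of a node is the colored subtree of depth $h$ rooted at it. A voter is a pair $(h,\omega)$. Here $h$ is uniform in $\{1,\dots,R\}$, and $\omega$ assigns independent uniform numbers in $\{1,\dots,5m\}$ to all colored ternary trees of depth $h$. This is a finite distribution with rational probabilities, so cloning turns it into an unweighted electorate. The *value* of a node is $\omega$ applied to its $h$-view.

**Rankings.** For each value $j$, define sets of *allowed* and *blocking* values:

$$(L_j,B_j)=\begin{cases}(\{1,\dots,j\},\ \emptyset)&\text{if } j\le2m,\\ (\{2m+1,\dots,j\},\ \{1,\dots,2m\})&\text{if } j>2m.\end{cases}$$

A node is *$j$-live* if its value is in $L_j$ and no child has a value in $B_j$. A node of depth at most $D$ with value $j$ is *marked* if it is $j$-live and does not start a path of $K+1$ nodes that are all $j$-live. This depends only on its $(h+K+1)$-view.

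The *score* of an alternative is the largest number of nodes on a marked path starting at its root, or 0 if the root is unmarked. The voter prefers higher scores and breaks ties arbitrarily.

**Lemma 5.2.** *Every marked path has at most $D$ nodes.*

*Proof.* Suppose a marked node of value $j$ is followed by $K$ marked nodes, all of value at most $j$. If $j\le2m$, they are all $j$-live. If $j>2m$, the same holds, because a marked node of value above $2m$ has only children of value above $2m$. Either way, the first node is not marked, a contradiction.

Hence a larger value occurs within $K$ steps. A marked path with $5mK+1$ nodes would therefore contain $5m+1$ distinct values. ∎

**Lemma 5.3.** *For suitable $m,K,R$, the root of every alternative is marked with probability greater than $0.505$.*

*Proof of Theorem 5.1 using Lemma 5.3.* Let $Z=Z(X_1,X_2,X_3)$, with repetitions allowed. By Lemma 5.2, a marked path from the root of $X_i$ lies at depth at most $D$ in $Z$. By the choice of $H$, its nodes have the same $(h+K+1)$-views in both trees, so it is also marked in $Z$. Every voter who marks the root of $Z$ thus gives $Z$ a higher score than each $X_i$. ∎

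### 5.2 Proof of Lemma 5.3

Fix an alternative.

**Step 1: Most $h$ are consistent.** Call $h$ *consistent* if any two nodes of depth at most $K$ with equal $h$-views also have equal $(h+1)$-views. The corresponding children of such nodes then have equal $h$-views.

There are fewer than $C$ nodes of depth at most $K$, and their partition by $h$-views only becomes finer as $h$ grows. Hence at most $C$ values of $h$ are inconsistent. Condition on a consistent $h$ and on the value $j$ of the root. Put $t=|L_j|/(5m)$ and $b=|B_j|/(5m)$.

**Step 2: An exploration.** Start with the root in a queue and its view declared seen. To process a queued node, inspect its children in order. A child is queued if its view has not been seen before and its value is allowed. Stop processing the node at the first child with a blocking value. Abort the exploration if more than $K$ nodes have been queued in total.

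*If no child of the root has a blocking value and the exploration does not abort, then the root is marked.*

Indeed, suppose that $u_0,\dots,u_K$ is a $j$-live path from the root. We show by induction that each $u_i$ has the view of a queued node. This holds for $u_0$. Suppose $u_i$ has the view of a queued node $e$. By consistency, their children have the same views. So $e$ has no child with a blocking value, and all its children were inspected. The view of $u_{i+1}$ has therefore been seen. Its value is allowed, so the first node seen with this view was queued.

The nodes $u_0,\dots,u_K$ have distinct colors, hence distinct views. Thus $K+1$ nodes were queued, a contradiction.

**Step 3: Comparison with a branching process.** Give each processed node a fresh triple of independent uniform values. Use its entries, in order, for the unseen views among the node's children. This generates the inspected values of $\omega$ with the correct distribution.

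Define the *yield* of a triple as the number of allowed entries not preceded by a blocking entry. A processed node adds at most its yield to the queue, since previously seen views only shorten the part of the triple that is used.

The number of queued nodes is thus at most the total population of the Galton–Watson process in which each individual draws a triple and has its yield as offspring. Let $\pi_K(b,t)$ be the probability that the first triple has no blocking entry and the total population is at most $K$. By Step 2, the root is marked with conditional probability at least $\pi_K(b,t)$.

Let $q$ be the extinction probability of this process, and put $F=1-b-t(1-q)$. Thus $F$ is the probability that an entry is not blocking and, if allowed, starts a family that dies out. Therefore

$$\lim_{K\to\infty}\pi_K(b,t)=F^3,\qquad q=b(1+F+F^2)+F^3.$$

The second identity gives

$$1-q=(1-b-F)(1+F+F^2)=t(1-q)(1+F+F^2).$$

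Write $a(u)=1/(1+u+u^2)$. Either $q=1$ and $F=1-b$, or $t=a(F)$. Since $a$ is decreasing, in both cases every $u\in[0,1-b]$ with $t\le a(u)$ satisfies $u\le F$. Hence

$$\lim_{K\to\infty}\pi_K(b,t)\ \ge\ \int_0^{1-b}3u^2\,\mathbf 1[t\le a(u)]\,du.\tag{3}$$

**Step 4: Averaging over $j$.** For $j\le2m$, we have $b=0$, and $t$ runs through the multiples of $1/(5m)$ in $(0,2/5]$. For $j>2m$, we have $b=2/5$, and $t$ runs through those in $(0,3/5]$. The average of (3) over $j$ is therefore at least $I_1+I_2-2/(5m)$, where

$$I_1=\int_0^1 3u^2\min\{\tfrac25,a(u)\}\,du,\qquad I_2=\int_0^{3/5}3u^2\min\{\tfrac35,a(u)\}\,du.$$

The function $a$ is convex on $[0,1]$, since $a''(u)=6u(1+u)a(u)^3$. Its tangent at 1 gives $a(u)\ge(2-u)/3$, so

$$I_1\ \ge\ \tfrac25\big(\tfrac45\big)^3+\int_{4/5}^1u^2(2-u)\,du\ >\ 0.3825.$$

For $u\ge9/20$, its tangent at $1/2$ gives $a(u)\ge(44-32u)/49\ge\frac9{10}-\frac{2u}3$. In particular, $a(u)\ge3/5$ for $u\le9/20$, so

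$$I_2\ \ge\ \tfrac35\big(\tfrac9{20}\big)^3+\int_{9/20}^{3/5}3u^2\big(\tfrac9{10}-\tfrac{2u}3\big)\,du\ >\ 0.1227.$$

Thus $I_1+I_2>0.5052$. Take $m=10^4$, and then $K$ so large that the average of $\pi_K$ over $j$ exceeds $0.5051$. These choices do not depend on the alternative. By Step 1, the root is marked with probability at least $0.5051\,(1-C/R)$, which exceeds $0.505$ for $R=10^4C$. ∎

## 6 The Exact Weak Condorcet Dimension for Matchings under Partial-Order Preferences

We return to unweighted one-sided matchings without constraints. Each agent $a$ now has a partial order on its set of neighbors $\Gamma(a)$ and prefers each of them to being unmatched.

**Theorem 6.1.** *The largest weak Condorcet dimension of an instance with $n$ agents is the least $k$ with $n\le k^2+k$, that is, the integer nearest to $\sqrt n$. A popular set of at most $k$ matchings can be found in polynomial time.*

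*Proof.* For every $j\ge1$, [KMS26, Section 5.1] give an instance with $j^2+j+1$ agents and no popular set of $j$ matchings. Adding isolated agents gives the lower bound. For the upper bound, let $n\le k^2+k$.

**Algorithm.** We maintain sets $P'\subseteq P\subseteq O$ and a set $S$ of *served* agents, all initially empty. Each $a\in S$ has a nonempty bundle $H_a\subseteq P$.

An unserved agent is *active* if $\Gamma(a)\setminus P\ne\emptyset$. Let $\mathrm{top}(a)$ be the set of its maximal objects in $\Gamma(a)\setminus P$. A *star* for an active agent $a$ is an object that $a$ prefers to all of $\Gamma(a)\setminus P$. It necessarily lies in $P$.

Stop when each active agent $a$ can be given one object of $\mathrm{top}(a)$ with no object used more than $k$ times. Until then, repeat the following.

1. *Star step.* If an active agent $a$ has a star outside $P'$, choose a star $o$ that is maximal for $a$ among these. Serve $a$ with $H_a=\{o\}$ and add $o$ to $P'$.
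2. *Hall step.* Otherwise, Hall's theorem gives a set $X$ of active agents with $|X|>k|T|$, where $T=\bigcup_{a\in X}\mathrm{top}(a)$. Serve $|T|$ agents of $X$ with $H_a=\mathrm{top}(a)$, and then add $T$ to $P$.

Since $n\le k^2+k$, always $|T|\le k$. Call a Hall step *full* if $|T|=k$. The first time a star step uses an object from a full step, we also *release* one of the $k$ agents served in that full step: it leaves $S$ and loses its bundle.

No step decreases $|S|$. A full step requires $|S|<k$ and ends with $|S|\ge k$, so there is at most one. Each step increases $|P|+|P'|$, so there are at most $2|O|$ steps.

**Invariants.** Bundles have size at most $k$. Each object lies in at most $|T|$ bundles from its Hall step and at most one from a star step. Owing to the release, it lies in at most $k$ bundles. Moreover, for each $a\in S$:

* (i) every object of $\Gamma(a)\setminus P$ is worse than some member of $H_a$;
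* (ii) every object better than all members of $H_a$ lies in $P'$.

Property (i) holds by construction. For (ii), such an object was a star when $a$ was served. It was then already in $P'$, by maximality in a star step and because no star step was available in a Hall step.

**Balancing.** Without a release, $|S|=|P|+|P'|$ at the end. With a release, $|S|$ is smaller by one, and we modify the last step.

If it was a star step, remove its object from $P'$. Property (ii) persists, since it never relied on that object. If it was a Hall step, it came after the release and was not full. We then serve one more agent of $X$ in that step, so that the objects of $T$ lie in at most $|T|+1\le k$ bundles. In both cases, $|S|=|P|+|P'|$, and the invariants and the stopping condition still hold.

**Popularity.** The bundles use objects in $P$, and the final assignment of the active agents uses objects outside $P$. Together they form a bipartite graph of maximum degree at most $k$. By Kőnig's edge-coloring theorem, it splits into a set $\mathcal M$ of at most $k$ matchings.

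Let $p(o)=\mathbf 1[o\in P]+\mathbf 1[o\in P']$, with price 0 for being unmatched. For a competitor $N$, count a red agent as $+1$, a blue agent as $-1$, and a grey agent as 0. By (i) and (ii), an agent $a\in S$ counts at most $p(N(a))-1$. An agent outside $S$ can be red only if $N(a)\in P$, so it counts at most $p(N(a))$. Since $N$ uses each object at most once,

$$\varphi(N,\mathcal M)-\varphi(\mathcal M,N)\ \le\ |P|+|P'|-|S|=0.\qquad∎$$

## 7 Discussion

We have not determined whether the worst-case weak Condorcet dimension of general elections is 4 or 5. By Theorem 3.1, the answer is the same with and without ties.

For bases of arbitrary matroids, the dimension lies between 2 and 5. Our proof of the bound 2 uses strong base orderability only in (F3), which fails for general matroids. The roommates problem with ties or weights, where [CLN+25] show that the answer is 2 or 3, also remains open.

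Finally, Theorem 4.1 is an existence result, whereas the popular pairs of [KMS26] can be computed efficiently under weak rankings. We do not know whether a popular pair of assignments can be found in polynomial time.

## References

* [BCKM13] E. Budish, Y.-K. Che, F. Kojima, P. Milgrom. Designing random allocation mechanisms: theory and applications. *American Economic Review*, 2013.
* [CLN+25] F. Connor, L.-R. Langevin, N. Ndiaye, A. Totschnig, R. Vasishta, A. Vetta. The popular dimension of matchings. arXiv:2509.25150.
* [CLR+25] M. Charikar, A. Lassota, P. Ramakrishnan, A. Vetta, K. Wang. Six candidates suffice to win a voter majority. STOC 2025.
* [CN26] P. Colinot, A. Newman. Elections, fractional dichromatic number and domination in tournaments and digraphs. arXiv:2609.35186.
* [CRW26] M. Charikar, P. Ramakrishnan, K. Wang. An exposition of five candidates suffice for a majority. arXiv:2606.14666.
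* [DM76] J. Davies, C. McDiarmid. Disjoint common transversals and exchange structures. *Journal of the London Mathematical Society*, 1976.
* [ELS15] E. Elkind, J. Lang, A. Saffidine. Condorcet winning sets. *Social Choice and Welfare*, 2015.
* [KKM+22] T. Kavitha, T. Király, J. Matuschke, I. Schlotter, U. Schmidt-Kraepelin. The popular assignment problem: when cardinality is more important than popularity. SODA 2022.
* [KMS26] T. Kavitha, J. Matuschke, U. Schmidt-Kraepelin. Condorcet dimension and Pareto optimality for matchings and beyond. arXiv:2602.16289.
* [KMSY24] T. Kavitha, K. Makino, I. Schlotter, Y. Yokoi. Arborescences, colorful forests, and popularity. SODA 2024.
* [LVS24] A. Lassota, A. Vetta, B. von Stengel. The Condorcet dimension of metric spaces. Preprint, 2024.
* [Sch03] A. Schrijver. *Combinatorial Optimization: Polyhedra and Efficiency*. Springer, 2003.
* [SNL26] H. Song, T. Nguyen, Y.-S. Lin. A few good choices. SODA 2026; arXiv:2506.22133.
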